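\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmnoname}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{problem}{Problem}

\newcommand{\ol}{\overline}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\case}[2]{\par\smallskip\noindent{\bf Case #1.} {\em #2}}

\title{Colorful colorings of bottomless rectangles and half-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keszegh proved that any finite family of bottomless rectangles, and any finite family of half-planes, has a $3$-coloring in which every multiply covered point sees two colors. We extend both theorems, with exact bounds, to every $k\ge2$. For every point covered $d$ times to see at least $\min(d,k)$ colors, $2k-1$ colors are sufficient and sometimes necessary for {\em bottomless rectangles}, and $3k-3$ for {\em half-planes}. We also solve the corresponding problem of coloring $n$ points with respect to half-planes, for all $n$ and $k$. Finally, for {\em polychromatic} colorings of points with respect to bottomless rectangles we raise the lower bound from $1.677k-2.5$ to $(1+1/\sqrt2)k-1$.
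\end{abstract}

\section{Introduction}\label{intro}
Let $\cF$ be a finite family of regions in the plane. The {\em depth} of a point is the number of regions of $\cF$ containing it. If the regions are colored, a point {\em sees} the colors of the regions containing it. A coloring of $\cF$ is {\bf $k$-colorful} if every point of depth $d$ sees at least $\min(d,k)$ colors. This is the dual version of the problem. In the primal version we color a finite point set $P$, and the coloring is $k$-colorful with respect to a class of regions if every region of the class that contains $d$ points of $P$ contains at least $\min(d,k)$ colors. In both versions the $2$-colorful colorings are the proper colorings of the associated hypergraph.

\begin{definition}
For a class $\mathcal R$ of planar regions,
\begin{itemize}
\item $c_k(\mathcal R)$ is the least number of colors with which every finite point set has a $k$-colorful coloring with respect to $\mathcal R$,
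\item $\ol{c_k}(\mathcal R)$ is the least number of colors with which every finite family of regions from $\mathcal R$ has a $k$-colorful coloring.
\end{itemize}
\end{definition}

We consider the class $\cB$ of {\bf bottomless rectangles} $(a,b)\times(-\infty,c)$ and the class $\cH$ of open half-planes. Closed regions lead to the same values: on a finite set of points, a closed region can be replaced by a slightly larger open one.

Two of the main theorems of Keszegh \cite{keszegh} are $\ol{c_2}(\cB)=3$ and $\ol{c_2}(\cH)=3$. They are the case $k=2$ of our two main results.

\begin{thmnoname}(Theorem \ref{dualb})
Every finite family of bottomless rectangles has a $k$-colorful coloring with $2k-1$ colors. This is best possible for every $k\ge1$.
\end{thmnoname}

\begin{thmnoname}(Theorem \ref{dualh})
For $k\ge2$, every finite family of half-planes has a $k$-colorful coloring with $3k-3$ colors. This is best possible for every $k\ge2$.
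\end{thmnoname}

It is also shown in \cite{keszegh} that $c_2(\cH)=4$, and that the fourth color is needed only for one configuration of four points. This, too, extends to every $k$.

\begin{thmnoname}(Theorem \ref{primalh})
For $k\ge2$ we have $c_k(\cH)=3k-2$, and only sets of exactly $3k-2$ points can require that many colors.
\end{thmnoname}

Both upper bounds for half-planes hold for list colorings as well.

The parameters $c_k$ and $\ol{c_k}$ were introduced by Aloupis et al.\ \cite{aloupis}, who proved linear upper bounds for several classes. For half-planes, the upper bound $3k-2$ goes back, to our knowledge, to their paper. What we add is the saving of the last color, which \cite{keszegh} achieved for $k=2$, and the matching constructions. For bottomless rectangles, Asinowski et al.\ \cite{asinowski} solved the primal problem by showing $c_k(\cB)=2k-1$. In the dual problem, $\ol{c_k}(\cB)=O(k)$ follows from a result of Horev, Krakovski and Smorodinsky \cite{horev} on rectangles meeting a common line. They use colorful colorings to construct strong conflict-free colorings, and we follow their terminology. Table \ref{table} lists the exact values, with those determined here in bold.

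\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
 & $k=2$ (see \cite{keszegh}) & every $k\ge2$\\
\hline\hline
$c_k(\cB)$ & $3$ & $2k-1$ \cite{asinowski}\\ \hline
$\ol{c_k}(\cB)$ & $3$ & $\boldsymbol{2k-1}$ (Thm \ref{dualb})\\ \hline
$c_k(\cH)$ & $4$ & $\boldsymbol{3k-2}$ (Thm \ref{primalh})\\ \hline
$\ol{c_k}(\cH)$ & $3$ & $\boldsymbol{3k-3}$ (Thm \ref{dualh})\\ \hline
\end{tabular}
\caption{The number of colors in a $k$-colorful coloring.}\label{table}
\end{table}

Let $G_k(\cF)$ be the graph on $\cF$ in which two regions are adjacent if they share a point of depth at most $k$. Such a point is a {\em witness} of the edge. Points of larger depth will be handled by the following observation.

\begin{obs}\label{insert}
Let $F\in\cF$. If a $k$-colorful coloring of $\cF\setminus\{F\}$ is extended by giving $F$ a color that none of its neighbors in $G_k(\cF)$ has, then the result is $k$-colorful.
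\end{obs}
\begin{proof}
Nothing changes outside $F$. A point of $F$ with depth more than $k$ sees $k$ colors even without $F$. At a point of $F$ with depth at most $k$, the other regions have distinct colors and are all neighbors of $F$.
\end{proof}

\subsection{Relation to polychromatic colorings}
Instead of using more than $k$ colors, one can use exactly $k$ and restrict only the large hyperedges. Let $m_k(\cB)$ be the least $m$ such that every finite point set has a $k$-coloring in which each bottomless rectangle with at least $m$ points contains all $k$ colors. Keszegh \cite{keszegh} proved $m_2(\cB)=4$. Asinowski et al.\ \cite{asinowski} proved $m_k(\cB)\le3k-2$ and, for large $k$, $m_k(\cB)\ge1.677k-2.5$; see also the recent survey \cite{survey}. We improve their lower bound.

\begin{thmnoname}(Theorem \ref{poly})
For every $k\ge1$ we have $m_k(\cB)\ge(1+1/\sqrt2)k-1>1.707k-1$.
\end{thmnoname}

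\section{Bottomless Rectangles}
\subsection{Coloring points}

A {\em staircase} is a sequence of points with increasing $x$-coordinates and decreasing $y$-coordinates. A {\em run} is a set of consecutive points of a staircase.

We start from an idea of \cite{asinowski}: a color missing from a block of low points must be frequent on a high staircase placed next to the block. We iterate this, attaching a new staircase to every point of the previous one, and measure the effect by a potential. The next lemma provides the potential. Put $\alpha=1-1/\sqrt2$, so that $1/\alpha=2+\sqrt2$ and $1/(1-\alpha)=\sqrt2$.

\begin{lemma}\label{potential}
There is a continuous nondecreasing function $v$ on $[0,1]$ such that
\[
4\alpha+\int_0^t v(x)\,dx\ \ge\ t\bigl(2+v(1-t)\bigr)\qquad\text{for all }0\le t\le1 .
\]
\end{lemma}
\begin{proof}
For $\alpha\le x\le1-\alpha$ let
\[
v(x)=\frac1{1-x}-\ln\bigl(x(1-x)\bigr),
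\]
and extend $v$ continuously so that it is constant on $[0,\alpha]$ and on $[1-\alpha,1]$. On the middle interval
\[
v'(x)=\frac1{(1-x)^2}+\frac1{1-x}-\frac1x .
\]
This expression is increasing and vanishes at $\alpha$, so $v$ is nondecreasing. Moreover $v(1)-v(0)=1/\alpha-1/(1-\alpha)=2$.

Let $D(t)=t(2+v(1-t))-\int_0^t v(x)\,dx$. For $t\le\alpha$ we have $D(t)=t(2+v(1)-v(0))=4t$. For $\alpha<t<1-\alpha$,
\begin{align*}
D'(t)&=2+v(1-t)-v(t)-t\,v'(1-t)\\
&=2+\Bigl(\frac1t-\frac1{1-t}\Bigr)-\Bigl(\frac1t+1-\frac t{1-t}\Bigr)=0 .
\end{align*}
For $t>1-\alpha$ we have $D'(t)=2+v(0)-v(1)=0$. Hence $D(t)\le4\alpha$ throughout.
\end{proof}

\begin{Theorem}\label{poly}
$m_k(\cB)\ge(1+1/\sqrt2)k-1$ for every $k\ge1$.
\end{Theorem}
\begin{proof}
Let $m=m_k(\cB)$ and $M=m+1$. The claim is equivalent to $2k\le4\alpha M$, so suppose that $\varepsilon=2k-4\alpha M>0$. Take $v$ from Lemma \ref{potential}, let $C=\max|v|$, and choose integers $N$ and $r$ with
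\[
N\ge 2km(2+2C)/\varepsilon\qquad\text{and}\qquad (r-1)\varepsilon/2>2kC .
\]

{\em The point set.} We define sets $P_1,\dots,P_r$, each with a distinguished staircase, its {\em base}. The set $P_1$ is a staircase of $N$ points and is its own base. To obtain $P_{j+1}$, start with a base $s_1,\dots,s_N$. For every $i$, put a scaled and translated copy of $P_j$ into the open vertical strip between $s_i$ and $s_{i+1}$ (to the right of $s_N$ if $i=N$). Place all copies above the base, with the $i$th copy entirely above the $(i+1)$st. The base of the $i$th copy is the {\em child} of $s_i$.

Thus $P_r$ is partitioned into staircases, which form $r$ generations. Every copy used in the construction lies in a vertical strip containing no other point of $P_r$, and its base is below all its other points.

Each of the following sets is cut out of $P_r$ by a bottomless rectangle:
\begin{itemize}
\item[(a)] a run of one of these staircases,
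\item[(b)] the union of a run ending at a point $s$ and a run of the child of $s$.
\end{itemize}
To see this, take the smallest closed bottomless rectangle containing the set and enlarge it slightly. In (a), all other points in its $x$-range are above the staircase. In (b), any other point in its $x$-range is of one of three kinds: a point of a copy attached to an earlier point of the staircase of $s$, a non-base point of the copy attached to $s$, or a point of the child that precedes the chosen run. All of these are above the rectangle.

{\em The potential.} Color $P_r$ with $k$ colors so that every bottomless rectangle with at least $m$ points contains all colors. For a point $s$ and a color $c$, let $f_c(s)$ be the length of the longest run that ends at $s$ and avoids $c$. This is $0$ if $s$ has color $c$, and it is at most $m-1$ by (a). Define
\[
V(j)=M\int_{j/M}^{(j+1)/M}v(x)\,dx\quad(0\le j<m),\qquad
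\Phi(s)=\sum_{c}V(f_c(s)) .
\]
Then $|V(j)|\le C$ and $|\Phi(s)|\le kC$. If $f\ge0$ and $g\ge1$ are integers with $f+g\le m$, then $V(f)\le v((f+1)/M)\le v(1-g/M)$. So Lemma \ref{potential} with $t=g/M$ gives
\begin{equation}\label{piece}
4\alpha M+\sum_{j=0}^{g-1}V(j)\ \ge\ g\bigl(2+V(f)\bigr).
\end{equation}

{\em Passing to the child.} Let $s$ have the child $t_1,\dots,t_N$. Fix a color $c$, let $f=f_c(s)$, and let $N_c$ be the number of points of color $c$ in the child. By (a) and (b), a run of the child that avoids $c$ has at most $m-1-f$ points.

Cut the child just before every point of color $c$. We get a possibly empty initial piece of fewer than $m$ points, followed by $N_c$ pieces that start with color $c$. Each of the latter has some length $g\le m-f$, and $f_c$ takes the values $0,1,\dots,g-1$ on it. Applying \eqref{piece} to these pieces and $|V|\le C$ to the initial one, we obtain
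\[
4\alpha MN_c+\sum_{i=1}^N V(f_c(t_i))\ \ge\ N\bigl(2+V(f_c(s))\bigr)-m(2+2C).
\]
Now sum over the $k$ colors and divide by $N=\sum_cN_c$:
\[
\frac1N\sum_{i=1}^N\Phi(t_i)\ \ge\ \Phi(s)+2k-4\alpha M-\frac{km(2+2C)}N\ \ge\ \Phi(s)+\frac\varepsilon2 .
\]
So some point of the child has potential at least $\Phi(s)+\varepsilon/2$. Starting in the base of $P_r$ we can take such a step $r-1$ times. This increases $\Phi$ by more than $2kC$, a contradiction.
\end{proof}

\subsection{Coloring bottomless rectangles}

We use the `divide and color' method of \cite{keszegh}, cutting along vertical lines that meet at most $k$ rectangles. When no such cut is possible, a lowest rectangle has few neighbors.

\begin{Theorem}\label{dualb}
$\ol{c_k}(\cB)=2k-1$ for every $k\ge1$, i.e., $2k-1$ colors suffice, and may be needed, to color a finite family of bottomless rectangles so that every point of depth $d$ sees at least $\min(d,k)$ colors.
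\end{Theorem}
\begin{proof}
For the lower bound take the rectangles
\begin{align*}
A_j&=(0,k+1)\times(-\infty,k+j) &&(1\le j\le k-1),\\
B_i&=(i,k+2)\times(-\infty,i) &&(1\le i\le k).
\end{align*}
The point $(i+\frac12,i-\frac12)$ lies in exactly $A_1,\dots,A_{k-1}$ and $B_i$. The point $(k+\frac32,0)$ lies in exactly $B_1,\dots,B_k$. Hence any two of the $2k-1$ rectangles share a point of depth $k$ and must get different colors.

We prove the upper bound by induction on $|\cF|$, the empty family being trivial. For a real number $x$, let $\cF_x$ be the set of rectangles meeting the vertical line at $x$. Call $x$ {\em thin} if $|\cF_x|\le k$. A rectangle with $x$-range $(a,b)$ that is not in $\cF_x$ is either {\em left of} $x$ (if $b\le x$) or {\em right of} $x$ (if $a\ge x$).

\case{1}{Some thin $x$ has a rectangle left of it and a rectangle right of it.}
Let $\cF^-$ consist of $\cF_x$ and the rectangles left of $x$. Let $\cF^+$ consist of $\cF_x$ and the rectangles right of $x$. Both families are smaller than $\cF$, so we can color them by induction.

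A sufficiently low point of the vertical line at $x$ lies in exactly the rectangles of $\cF_x$. As $x$ is thin, these rectangles have pairwise distinct colors in each of the two colorings. We can therefore permute the colors of one coloring so that the two agree on $\cF_x$. The rectangles containing any given point all belong to $\cF^-$ or all belong to $\cF^+$, so the combined coloring is $k$-colorful.

\case{2}{There is no such $x$.}
Then every thin $x$ is {\em initial} (no rectangle is left of it) or {\em final} (no rectangle is right of it). If $x<x'$ are initial, then $\cF_x\subseteq\cF_{x'}$. If they are final, then $\cF_x\supseteq\cF_{x'}$. So the sets $\cF_x$ with $x$ thin form at most two chains under inclusion.

Let $B$ be a rectangle whose top side is lowest. A point $(x,y)\in B$ lies in all rectangles of $\cF_x$, so if its depth is at most $k$, then $x$ is thin. Hence every neighbor of $B$ in $G_k(\cF)$ belongs, together with $B$, to a member of one of the two chains. In each chain, the largest member containing $B$ includes all the others that contain $B$, and it has at most $k-1$ rectangles besides $B$. Thus $B$ has at most $2k-2$ neighbors. We color $\cF\setminus\{B\}$ by induction and apply Observation \ref{insert}.
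\end{proof}

\section{Half-planes}
Throughout this section $k\ge2$.

\subsection{Coloring points}

We begin with a counting lemma, which will be applied in the dual plane.

\begin{lemma}\label{caps}
Let $Q$ be a finite point set and $\cF$ a nonempty finite family of half-planes. Suppose that every half-plane of $\cF$ contains a point of $Q$, and that every point of $Q$ has depth at most $d$. Then some $h\in\cF$ meets at most $3d-1$ other members of $\cF$ within $\conv Q$.
\end{lemma}
\begin{proof}
Let $q_1,\dots,q_s$ be the vertices of $\conv Q$ in cyclic order, with indices modulo $s$ (we allow $s\le2$). The vertices in a half-plane $h\in\cF$ form a nonempty cyclic interval. The {\em start} of $h$ is the index $i$ with $q_i\in h$ and $q_{i-1}\notin h$. If $h$ contains all vertices, let its start be $1$.

Suppose that $h$ and $h'$ meet within $\conv Q$ and have starts $i$ and $j$. We claim that
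\begin{equation}\label{starts}
i=j,\qquad\text{or}\qquad q_{i-1}\in h',\qquad\text{or}\qquad q_{j-1}\in h .
\end{equation}
This is clear if one of them contains all vertices, so assume that neither does.

If they share a vertex, walk backwards from it to the first vertex that is not in both. If that vertex is in neither, then $i=j$. Otherwise one of the other two alternatives holds.

Suppose they share no vertex. The set $h\cap h'$ is convex and unbounded, and it meets $\conv Q$, so it meets some side $q_lq_{l+1}$. Each of $h$ and $h'$ contains an endpoint of this side, say $q_l\in h\setminus h'$ and $q_{l+1}\in h'$. Then $j=l+1$ and $q_{j-1}\in h$. This proves \eqref{starts}.

Let $n=|\cF|$. At most $d$ half-planes have any given start, so at most $n(d-1)/2$ pairs satisfy the first alternative. At most $nd$ pairs satisfy the second or the third. On average, then, a half-plane meets at most $(d-1)+2d$ others within $\conv Q$.
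\end{proof}

Let $P$ be a finite point set; no general position is assumed. We write half-planes as $\{f>0\}$ with $f$ affine. Call $f$ {\em generic} if it is nonconstant and its values on $P$ are nonzero and pairwise distinct. Every subset of $P$ cut out by a half-plane is cut out by a generic function: subtract a small positive constant and then perturb.

Let $G_k(P)$ be the graph on $P$ in which two points are adjacent if they lie in a common half-plane with at most $k$ points of $P$. Subtracting a growing constant from a generic function removes points from its half-plane one at a time. So the $k$-colorful colorings of $P$ are exactly the proper colorings of $G_k(P)$.

\begin{lemma}\label{degenerate}
If $|P|\ne3k-2$, then every nonempty $P'\subseteq P$ contains a point adjacent in $G_k(P)$ to at most $3k-4$ points of $P'$.
\end{lemma}
\begin{proof}
This is trivial if $|P|\le3k-3$, so let $|P|\ge3k-1$. Call an affine function {\em small} if it is positive at no more than $k-1$ points of $P$.

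\case{1}{There is a point $p\in P'$ at which no small function is positive.}
We may assume that $p$ has a neighbor. For each neighbor $w$, choose a generic $f_w$ that is positive at $p$ and $w$, and at no more than $k$ points of $P$ in total. Its least positive value on $P$ is $f_w(p)$, since otherwise subtracting that value would give a small function positive at $p$. Hence $g_w=f_w-f_w(p)$ is small and positive at $w$, and $p$ is its only zero in $P$.

The functions $g_w$ lie in the two-dimensional vector space of affine functions vanishing at $p$. Suppose that their convex hull contains $0$. By Carath\'eodory's theorem, a convex combination of at most three of them is $0$. At each point of $P\setminus\{p\}$ these functions are nonzero, so one of them is positive there. This gives $|P|\le3(k-1)+1$, a contradiction.

Therefore the $g_w$ lie in a cone of angle less than $\pi$, and all of them are nonnegative combinations of two extreme ones. Since $g_w(w)>0$, one of these two small functions is positive at $w$. So $p$ has at most $2k-2\le3k-4$ neighbors.

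\case{2}{For every $p\in P'$ there is a small function $f_p$ with $f_p(p)>0$.}
We take each $f_p$ generic. Let $p,w\in P'$ be adjacent, as shown by a generic function $f$, and name them so that $0<f(p)<f(w)$. The function $g=f-f(p)$ is small and $g(p)=0<g(w)$. For a sufficiently small $\eta>0$, the function $g+\eta f_p$ is positive at both $p$ and $w$. For a sufficiently small $\delta>0$, the function $f_{pw}=g-\delta$ is generic and small, and
\begin{equation}\label{both}
f_{pw}+\eta f_p\quad\text{is positive at both $p$ and $w$.}
\end{equation}

Let $S$ be the finite set of all the functions $f_p$ and $f_{pw}$. Any three of the half-planes $\{f<0\}$, $f\in S$, share a point of $P$, because $|P|>3(k-1)$. By Helly's theorem all of them share a point, which we take as the origin. After scaling by positive numbers, every $f\in S$ has the form $f(x)=\langle q_f,x\rangle-1$. Put
\[
Q=\{q_f: f\in S\}\qquad\text{and}\qquad p^*=\{q:\langle q,p\rangle>1\}\quad(p\in P').
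\]
Then $q_f\in p^*$ if and only if $f(p)>0$. So each $p^*$ is a half-plane containing a point of $Q$, and each point of $Q$ lies in at most $k-1$ of these half-planes. If $p$ and $w$ are adjacent, then by \eqref{both} the set $p^*\cap w^*$ meets a segment joining two points of $Q$. Lemma \ref{caps} with $d=k-1$ now gives a point with at most $3k-4$ neighbors in $P'$.
\end{proof}

\begin{Theorem}\label{primalh}\leavevmode
\begin{itemize}
\item[(i)] If $|P|\ne3k-2$, then $P$ has a $k$-colorful coloring with respect to half-planes with $3k-3$ colors. This remains true if every point must take its color from its own list of $3k-3$ colors.
\item[(ii)] The largest number of colors required by a set of $n$ points is $n$ if $n\le3k-2$, and $3k-3$ if $n\ge3k-1$. In particular $c_k(\cH)=3k-2$.
\end{itemize}
\end{Theorem}
\begin{proof}
$(i)$ By Lemma \ref{degenerate} we can delete the points one by one so that each has at most $3k-4$ neighbors among those remaining. Color them greedily in the reverse order.

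$(ii)$ Only the lower bounds remain to be proved. Let $u_1,u_2,u_3$ be unit vectors with sum zero, with indices modulo $3$, and let $o$ be the origin. Let $f_i$ be the affine function with
\[
f_i(u_i)=0,\qquad f_i(u_{i+1})=1,\qquad f_i(o)=-1 .
\]
Then $f_i(u_{i+2})=-4$. Take a unit circle that lies in $\{f_i\le0\}$ and touches the line $\{f_i=0\}$ at $u_i$. Let $A_i$ consist of $k-1$ points of this circle, all very close to $u_i$.

For $p\in A_i$, the tangent at $p$ is close to the line $\{f_i=0\}$. It therefore has $A_{i+1}$ strictly on one side, and $A_{i+2}$, $A_i\setminus\{p\}$ and $o$ strictly on the other. Moving it slightly, we get a half-plane $H_p$ such that
\begin{equation}\label{clusters}
H_p\cap(A_1\cup A_2\cup A_3)=A_{i+1}\cup\{p\}
\end{equation}
and $o$ is not in the closure of $H_p$.

Each $H_p$ contains $k$ points, and any two of the $3k-3$ points of $A=A_1\cup A_2\cup A_3$ lie in a common $H_p$. So $A$ needs $3k-3$ colors. This stays true if we add any number of points close enough to $o$ to avoid all the $H_p$, which settles the case $n\ge3k-1$.

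Finally, the half-plane $\{x:\langle x,u_i\rangle>-1/4\}$ meets $A\cup\{o\}$ in the $k$ points of $A_i\cup\{o\}$. So $G_k(A\cup\{o\})$ is a complete graph on $3k-2$ vertices, and every $n$-point subset of $A\cup\{o\}$ needs $n$ colors.
\end{proof}

\subsection{Coloring half-planes}

If the half-planes leave a point uncovered, polarity reduces the problem to the previous one. Otherwise we remove a cover of at most three half-planes. The same distinction is made for polychromatic colorings in \cite{fulek} and \cite{sy}.

\begin{lemma}\label{dualdegree}
For every nonempty finite family $\cF$ of half-planes, $G_k(\cF)$ has a vertex of degree at most $3k-4$.
\end{lemma}
\begin{proof}
We use induction on $k$.

\case{1}{Some point is not covered by $\cF$.}
Take this point as the origin and fix a witness for every edge of $G_k(\cF)$. Shrink the half-planes slightly without changing which witnesses they contain. We can do this so that each $h\in\cF$ becomes $\{x:\langle p_h,x\rangle>1\}$ and the points $p_h$ are distinct.

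A witness $w$ lies in $h$ if and only if $p_h$ lies in the half-plane $w^*=\{p:\langle p,w\rangle>1\}$. Let $P$ consist of the points $p_h$ and $3k-1$ further points, chosen so close to the origin that they lie in no $w^*$. Then $G_k(\cF)$ is a subgraph of $G_k(P)$, and we apply Lemma \ref{degenerate} with $P'=\{p_h:h\in\cF\}$.

\smallskip
In the remaining cases $\cF$ covers the plane. Let $\cT\subseteq\cF$ be an inclusion-minimal cover. Helly's theorem, applied to the complements, gives $|\cT|\le3$. If $\cF=\cT$, all degrees are at most $2\le3k-4$. So assume that $\cF'=\cF\setminus\cT$ is nonempty.

\case{2}{$\cF$ covers the plane and $k\ge3$.}
Removing $\cT$ lowers the depth of every point. So two members of $\cF'$ that are adjacent in $G_k(\cF)$ are adjacent in $G_{k-1}(\cF')$. By induction some member of $\cF'$ has at most $3k-7$ neighbors in $\cF'$, and hence at most $3k-4$ in $\cF$.

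\case{3}{$\cF$ covers the plane and $k=2$.}
Suppose that all degrees are at least $3$. No two members of $\cF'$ are adjacent, since their common points have depth at least $3$. So $\cT=\{h_1,h_2,h_3\}$, and every member of $\cF'$ is adjacent to all three.

Write $h_i=\{\ell_i>0\}$. By Farkas' lemma, some nonnegative combination of the $\ell_i$ is a positive constant, and by the minimality of $\cT$ all three coefficients are positive. We may thus assume $\ell_1+\ell_2+\ell_3=1$. The three boundary lines are not all parallel, again by minimality, so the $\ell_i$ form a basis of the affine functions. For any $f=\sum_jc_j\ell_j$ and any $i$,
\begin{equation}\label{expand}
f=c_i+\sum_{j\ne i}(c_j-c_i)\ell_j .
\end{equation}

Let $h=\{f>0\}$ be a member of $\cF'$, and let $w_i$ be a witness of the edge $hh_i$. Then $\ell_j(w_i)\le0$ for $j\ne i$. If $c_i$ is the smallest coefficient of $f$, then \eqref{expand} gives $c_i\ge f(w_i)>0$. So every member of $\cF'$ has three positive coefficients.

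Suppose that $\cF'$ has a second member $h'=\{f'>0\}$, and let $c'_i$ be its largest coefficient. Then \eqref{expand} gives $f'(w_i)\ge c'_i>0$. So $w_i$ lies in $h$, $h_i$ and $h'$, although its depth is $2$.

Hence $\cF=\{h_1,h_2,h_3,h\}$, and $G_2(\cF)$ must be complete. Say $c_1$ is the smallest coefficient of $f$. By \eqref{expand} we have $f\ge c_1>0$ on $h_2\cap h_3$. So every common point of $h_2$ and $h_3$ has depth at least $3$, and they are not adjacent, a contradiction.
\end{proof}

\begin{Theorem}\label{dualh}
$\ol{c_k}(\cH)=3k-3$ for every $k\ge2$, i.e., $3k-3$ colors suffice, and may be needed, to color a finite family of half-planes so that every point of depth $d$ sees at least $\min(d,k)$ colors. Such a coloring exists even if every half-plane must take its color from its own list of $3k-3$ colors.
\end{Theorem}
\begin{proof}
For the upper bound we use induction on $|\cF|$. Remove a half-plane given by Lemma \ref{dualdegree} and color the rest. The removed half-plane has a color on its list that is not used by its at most $3k-4$ neighbors, so Observation \ref{insert} applies.

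For the lower bound, take the set $A$ from the proof of Theorem \ref{primalh} and the $3k-3$ half-planes $a^*=\{x:\langle a,x\rangle>1\}$, $a\in A$. The closure of $H_p$ avoids the origin, so $H_p=\{x:\langle x,w_p\rangle>1\}$ for some point $w_p$. Now $w_p\in a^*$ if and only if $a\in H_p$. By \eqref{clusters}, any two of our half-planes share a point $w_p$ of depth $k$, so all their colors are distinct.
\end{proof}

\section{Discussion}

The four colorful coloring problems of Table \ref{table} are now solved for every $k$. The proof of Theorem \ref{dualb} permutes colors, so unlike the proofs for half-planes it says nothing about lists.

\begin{problem}
Do lists of size $2k-1$ suffice for a $k$-colorful coloring of any finite family of bottomless rectangles?
\end{problem}

Our polychromatic result is only a lower bound, and we have no reason to believe that the constant $1+1/\sqrt2$ is optimal. The construction of \cite{asinowski} places two interleaved staircases around one block, while ours uses one staircase at a time but iterates. A combination of the two may do better.

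\begin{problem}
Determine $m_k(\cB)$ asymptotically.
\end{problem}

We also leave open the polychromatic counterpart of Theorem \ref{dualh}. Smorodinsky and Yuditsky \cite{sy} showed that half-planes can be $k$-colored so that every point of depth at least $3k-2$ sees all colors. For $k=2$, Fulek \cite{fulek} lowered the depth to $3$, answering a question of \cite{keszegh}.

\begin{problem}
Can every finite family of half-planes be $k$-colored so that every point of depth at least $2k-1$ sees all $k$ colors?
\end{problem}

\end{document}
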